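\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Translation Invariance and Periods]{Translation Invariance of Wavelet Subspaces and the Periods of One Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weber classified wavelets $\psi$ by the dyadic translations that preserve the core space $V_0$, and described the classes through the support of $\hat\psi$. A short proof of his theorem is given. The translations preserving $V_0$ are the periods of a single continuous function, whose Fourier coefficients record the overlaps of the support with its integer translates. Necessity, sufficiency and the case of MSF wavelets all follow from this. An explicit wavelet is exhibited in every class.
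\end{abstract}
\maketitle

\section{Introduction}

Let $Df(x)=\sqrt2 f(2x)$ and $T_af(x)=f(x-a)$ act on $L^2(\R)$. A \emph{wavelet} is a function $\psi$ for which $\{D^jT_l\psi: j,l\in\Z\}$ is an orthonormal basis. It determines the spaces
\[
W_j=\overline{\operatorname{span}}\{D^jT_l\psi: l\in\Z\},\qquad V_j=\bigoplus_{i<j}W_i .
\]
Integer translations preserve the \emph{core space} $V_0$, and Weber \cite{W} asked which other translations do. For $n\ge0$, let $\cL_n$ be the set of wavelets whose core space is invariant under translation by $2^{-n}\Z$, and let $\cL_\infty$ be the set of those whose core space is invariant under all translations. Weber's classes are $\cM_n=\cL_n\setminus\cL_{n+1}$ and $\cM_\infty=\cL_\infty$.

We use $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$, so that the multiples of $2\pi$ in \cite{W} become integers. With $\lambda$ denoting Lebesgue measure, put
\[
E=\{\xi:\hat\psi(\xi)\ne0\},\qquad K=\{k\in\Z:\lambda(E\cap(E+k))>0\}.
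\]
The main theorem of \cite{W} says that $\psi\in\cL_n$ exactly when $K\subset2^n\Z$, and that $\psi\in\cM_\infty$ exactly when $|\hat\psi|=\chi_E$. The purpose of this note is to prove it more simply.

Weber writes the elements of $\widehat{W_0}$ as periodic multiples of $\hat\psi$ and gives three separate arguments. Necessity is a computation with the periodic multiplier. Sufficiency constructs a multiplier from a fundamental domain selected inside $E$. The class $\cM_\infty$ is handled by density in the weak operator topology and an approximation by simple functions. The extensions to other dilations in \cite{SVW,Be} also use multipliers. So do the criteria for general shift-invariant spaces in \cite{ACHKM,BHM}, together with frequency cut-offs and fibers, or with the Zak transform. See \cite{SW} for the support criterion in arbitrary principal spaces, and \cite{CS,BL} for the connection with oversampling.

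We work instead with the function
\[
F(x)=\|PT_x\psi\|^2,\qquad x\in\R,
\]
where $P$ is the orthogonal projection onto $W_0$. It is continuous, because $x\mapsto T_x\psi$ is. For a closed subspace $X$, let $G(X)$ be the group $\{a\in\R:T_aX=X\}$. Since $T_aD=DT_{2a}$,
\begin{equation}\label{E:scale}
G(D^jX)=2^{-j}G(X),\quad\text{and this contains $G(X)$ when $j\ge0$.}
\end{equation}

\begin{lemma}\label{L:periods}
The groups $G(V_0)$ and $G(W_0)$ both equal the group of periods of $F$.
\end{lemma}

\begin{proof}
We have $W_0=DV_0\ominus V_0$ and $V_0^\perp=\bigoplus_{j\ge0}D^jW_0$. By \eqref{E:scale}, the first identity gives $G(V_0)\subset G(W_0)$, and the second gives the reverse inclusion.

If $a\in G(W_0)$, then $T_a$ commutes with $P$, so $F(x+a)=F(x)$. Conversely, if $a$ is a period, then $F(\pm a)=F(0)=1$, which means that the unit vectors $T_{\pm a}\psi$ lie in $W_0$. Their integer translates then lie in $W_0$ too, so $T_{\pm a}W_0\subset W_0$.
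\end{proof}

In particular $F$ has period $1$, and we can compute its Fourier coefficients.

\begin{lemma}\label{L:coeff}
For every $k\in\Z$,
\[
\hat F(k):=\int_0^1F(x)e^{-2\pi ikx}\,dx=\int_\R|\hat\psi(\xi)|^2\,|\hat\psi(\xi+k)|^2\,d\xi .
\]
Hence $\hat F(k)\neq0$ if and only if $k\in K$.
\end{lemma}

\begin{proof}
Let $p=|\hat\psi|^2$ and $u(x)=\langle\psi,T_x\psi\rangle=\int p(\xi)e^{2\pi ix\xi}\,d\xi$. The periodization of $p$ has Fourier coefficients $u(-l)=\delta_{l,0}$, which gives the familiar identity
\begin{equation}\label{E:one}
\sum_{k\in\Z}|\hat\psi(\xi+k)|^2=1\quad\text{a.e.}
\end{equation}
Thus $p\le1$, so $p$ and $u$ are in $L^2(\R)$ and $\hat u=p$. Expanding $PT_x\psi$ in the orthonormal basis $\{T_l\psi\}$ gives $F(x)=\sum_l|u(x-l)|^2$. By Plancherel's theorem,
\[
\hat F(k)=\int_\R u(x)e^{-2\pi ikx}\,\overline{u(x)}\,dx=\int_\R p(\xi+k)\,p(\xi)\,d\xi . \qedhere
\]
\end{proof}

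\begin{theorem}\label{T:main}
For every wavelet $\psi$,
\[
G(V_0)=\{a\in\R: ak\in\Z\text{ for all }k\in K\}.
\]
That is, $G(V_0)=\R$ if $K=\{0\}$, and otherwise $G(V_0)=\frac1d\Z$ with $d=\gcd K$.
\end{theorem}

\begin{proof}
The continuous function $F(\cdot+a)-F$ vanishes if and only if all its Fourier coefficients $(e^{2\pi iak}-1)\hat F(k)$ do. Now apply the two lemmas.
\end{proof}

This is the whole argument; Sections~\ref{S:inf} and~\ref{S:n} read off Weber's statements from it. Some of its ingredients are old. The passage from $V_0$ to $W_0$ is Weber's. The Fourier expansion of $x\mapsto\sum_l|\langle T_xf,T_l\psi\rangle|^2$ is a standard device in frame theory \cite{La,HLW,BL}, and Lemma~\ref{L:coeff} is the case $f=\psi$. Projections of shifted functions have also been used to measure how far a space is from being translation invariant \cite{Ba,HL}. The step that we have not seen elsewhere is the identification of the invariance group with the periods of $F$. It gives both implications, for all real translations at once, and no multiplier has to be described or constructed.

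\section{The Characterization of $\cM_\infty$}\label{S:inf}

A wavelet is \emph{minimally supported in frequency} (MSF) if $|\hat\psi|=\chi_E$ a.e., and $S$ is a \emph{wavelet set} if $\chi_S$ is the Fourier transform of a wavelet. The modulus is left out of the definition in \cite{W}, but it is needed, as $\psi$ and $-\psi$ have the same core space. We write $e_l(\xi)=e^{-2\pi il\xi}$.

\begin{theorem}\label{T:MSF}
Each of the following conditions on a wavelet $\psi$ is equivalent to $K=\{0\}$:
\begin{enumerate}
\item[i)] $\psi$ is MSF;
\item[ii)] every real translation preserves $V_0$;
\item[iii)] integer translations preserve every $V_j$;
\item[iv)] integer translations preserve every $W_j$.
\end{enumerate}
When they hold, $E$ is a wavelet set.
\end{theorem}

\begin{proof}
Both i) and $K=\{0\}$ say that, for almost every $\xi$, the sum \eqref{E:one} has just one nonzero term. For ii), use Theorem~\ref{T:main}. By \eqref{E:scale} and Lemma~\ref{L:periods}, each of iii) and iv) says that $2^j\in G(V_0)$ for all $j\in\Z$. By Theorem~\ref{T:main}, this means that every $k\in K$ is divisible by all powers of $2$, that is, $K=\{0\}$.

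Under these conditions, \eqref{E:one} shows that the integer translates of $E$ tile $\R$. So $\{e_l\chi_E\}$ is an orthonormal basis of $L^2(E)$, and so is $\{e_l\hat\psi\}$, since $|\hat\psi|=1$ on $E$. Replacing $\hat\psi$ by $\chi_E$ therefore gives another orthonormal basis of translates for the same space $W_0$, and hence another wavelet.
\end{proof}

By \eqref{E:scale}, condition iii) says that $\psi$ lies in every $\cL_n$. Thus we have the following.

\begin{corollary}
$\cM_\infty=\bigcap_{n\ge0}\cL_n$, and this is the set of MSF wavelets.
\end{corollary}

\section{The Characterization of $\cM_n$}\label{S:n}

\begin{theorem}\label{T:Mn}
Let $n\ge0$. A wavelet lies in $\cL_n$ if and only if $K\subset2^n\Z$. It lies in $\cM_n$ if and only if, in addition, $K$ contains an odd multiple of $2^n$.
\end{theorem}

\begin{proof}
Take $a=2^{-n}$ and $a=2^{-n-1}$ in Theorem~\ref{T:main}.
\end{proof}

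In the language and normalization of \cite{W}, $k\in K$ means that the support of $\hat\psi$ is \emph{partially self-similar} with respect to $2\pi k$. As $k$ runs over $\Z\setminus2^n\Z$, the number $2\pi k$ runs over the odd multiples of $2\pi,4\pi,\dots,2^n\pi$. So Theorem~\ref{T:Mn} is exactly the characterization stated there.

\begin{corollary}
If $\hat\psi\ne0$ a.e., and in particular if $\psi$ has compact support, then $G(V_0)=\Z$ and $\psi\in\cM_0$.
\end{corollary}

\begin{proof}
In this case $1\in K$. When $\psi$ has compact support, $\hat\psi$ is a nonzero entire function, so its zeros are isolated.
\end{proof}

\section{Examples}

The characterization does not depend on this section. Weber gave members of $\cM_0,\dots,\cM_3$, and all the classes were shown to be non-empty in \cite{SVW,BM}. For completeness we give one family that realizes every group allowed by Theorem~\ref{T:main}. It is assembled from known parts: three-interval wavelet sets \cite{HKLS,DL}, the operator interpolation of Dai and Larson \cite{DL}, and the arrangement of four intervals used in \cite{Be} (see also \cite{BS}).

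\begin{example}\label{X:set}
Fix an integer $d\ge1$ and a power of two $N>d$. Put
\[
s=\frac{N-d}{2N-1},\qquad t=\frac{d}{2N-1},
\]
so that $t\le1-2s<2t$, and let
\[
S=[-2s,-s)\cup[t,1-2s)\cup[d-s,d+t).
\]
Moving the last interval back by $d$ turns $S$ into $[-2s,1-2s)$. The last interval also equals $N[1-2s,2t)$, so dividing it by $N$ turns $S$ into $[-2s,-s)\cup[t,2t)$. Hence the integer translates of $S$ partition $\R$, and the sets $2^jS$ partition $\R\setminus\{0\}$. It follows that $\{e_l\chi_S\}$ is an orthonormal basis of $L^2(S)$, and that its normalized dyadic dilates form one of $L^2(\R)$. Thus $\hat\phi=\chi_S$ defines a wavelet $\phi\in\cM_\infty$. For $d=2$ and $N=4$, the set $2\pi S$ is the first wavelet set in the examples of \cite{W}.
\end{example}

\begin{example}
Keep the notation of Example~\ref{X:set}, and let $A=[-s,-s/2)$. Since $2A$ and $A+d$ are disjoint subsets of $S$, the intervals $2^jA$ and $2^j(A+d)$, $j\in\Z$, are pairwise disjoint. Let $\sigma$ exchange $2^j\xi$ and $2^j(\xi+d)$ for all $\xi\in A$ and $j\in\Z$, and fix every other point. Then $\sigma$ is a measure-preserving involution with $\sigma(2\xi)=2\sigma(\xi)$. On $S$,
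\begin{equation}\label{E:sigma}
\sigma(\xi)-\xi=
\begin{cases}
2d,&\xi\in2A,\\
-d,&\xi\in A+d,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
The operator $Rg=g\circ\sigma$ is therefore a self-adjoint unitary that commutes with dilation by $2$, and $R(e_l\chi_S)=e_l\chi_{\sigma(S)}$ for $l\in\Z$. So $(I+iR)/\sqrt2$ is unitary. It carries the Fourier transform of $D^jT_l\phi$ to that of $D^jT_l\psi$, where
\[
\hat\psi=\frac{\chi_S+i\chi_{\sigma(S)}}{\sqrt2}.
\]
Hence $\psi$ is a wavelet, with $E=S\cup\sigma(S)$. Each coset of $\Z$ meets $S$ in one point $\xi$ and meets $\sigma(S)$ in the one point $\sigma(\xi)$, so \eqref{E:sigma} gives $K=\{0,\pm d,\pm2d\}$. By Theorem~\ref{T:main}, $G(V_0)=\frac1d\Z$. The choice $d=2^n$ gives a wavelet in $\cM_n$ for each $n\ge0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACHKM} A. Aldroubi, C. Cabrelli, C. Heil, K. Kornelson and U. Molter, \emph{Invariance of a shift-invariant space}, J. Fourier Anal. Appl. \textbf{16} (2010), 60--75.

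\bibitem{BHM} D. Barbieri, E. Hern\'andez and C. Mosquera, \emph{Extra invariance of principal shift invariant spaces and the Zak transform}, arXiv:1904.10538.

\bibitem{Ba} A. Bastys, \emph{Translation invariance of orthogonal multiresolution analyses of $L^2(\R)$}, Appl. Comput. Harmon. Anal. \textbf{9} (2000), 128--145.

\bibitem{Be} B. Behera, \emph{An equivalence relation on wavelets in higher dimensions associated with matrix dilations}, arXiv:math/0209211.

\bibitem{BM} B. Behera and S. Madan, \emph{Wavelet subspaces invariant under groups of translation operators}, arXiv:math/0607695.

\bibitem{BL} M. Bownik and J. Lemvig, \emph{Oversampling of wavelet frames for real dilations}, arXiv:1204.2967.

\bibitem{BS} M. Bownik and D. Speegle, \emph{The wavelet dimension function for real dilations and dilations admitting non-MSF wavelets}, Approximation Theory X: Wavelets, Splines, and Applications, Vanderbilt University Press, 2002, 63--85.

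\bibitem{CS} C. K. Chui and Q. Sun, \emph{Tight frame oversampling and its equivalence to shift-invariance of affine frame operators}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1527--1538.

\bibitem{DL} X. Dai and D. R. Larson, \emph{Wandering vectors for unitary systems and orthogonal wavelets}, Mem. Amer. Math. Soc. \textbf{134} (1998), no.~640.

\bibitem{HKLS} Y.-H. Ha, H. Kang, J. Lee and J. K. Seo, \emph{Unimodular wavelets for $L^2$ and the Hardy space $H^2$}, Michigan Math. J. \textbf{41} (1994), 345--361.

\bibitem{HLW} E. Hern\'andez, D. Labate and G. Weiss, \emph{A unified characterization of reproducing systems generated by a finite family, II}, J. Geom. Anal. \textbf{12} (2002), 615--662.

\bibitem{HL} J. A. Hogan and J. D. Lakey, \emph{Non-translation-invariance and the synchronization problem in wavelet sampling}, Acta Appl. Math. \textbf{107} (2009), 373--398.

\bibitem{La} R. S. Laugesen, \emph{Translational averaging for completeness, characterization and oversampling of wavelets}, Collect. Math. \textbf{53} (2002), 211--249.

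\bibitem{SVW} S. Schaffer Vestal and E. Weber, \emph{Orthonormal wavelets and shift invariant generalized multiresolution analyses}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3089--3100.

\bibitem{SW} H. \v{S}iki\'c and E. N. Wilson, \emph{Lattice invariant subspaces and sampling}, Appl. Comput. Harmon. Anal. \textbf{31} (2011), 26--43.

\bibitem{W} E. Weber, \emph{On the translation invariance of wavelet subspaces}, J. Fourier Anal. Appl. \textbf{6} (2000), 551--558; arXiv:math/9909133.

\end{thebibliography}

\end{document}
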